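\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{mylem}{Lemma}
\newtheorem{mythm}{Theorem}
\newtheorem{mydef}{Definition}
\newtheorem{myprop}{Proposition}
\theoremstyle{definition}
\newtheorem*{myrmk}{Remark}
\title[Small Partial Quotients with a Prime Denominator]{Counting Fractions with Small Partial Quotients and a Given Prime Denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The number of fractions $a/q$ with partial quotients at most $M$ is conjectured to grow like $q^{2\delta_M-1}$ along the primes $q$, where $\delta_M$ is the dimension of the associated Cantor set. We prove an asymptotic formula of this shape, with no exceptional primes, uniformly for $M\geq(\log q)^{1/2}(\log\log q)^{3/2}$. We do the same with $a$ restricted to primitive roots. The case of fixed $M$ remains open.
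\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection*{Multiplicities in Zaremba's Problem}
Expand a reduced fraction in $(0,1)$ as $a/q=[0;a_1,\dots,a_s]$ with $a_s\geq2$, and let $Z_M(q)$ be the set of numerators $a$ for which every $a_i$ is at most $M$. Zaremba conjectured that for some $M$ this set is never empty, and Bourgain and Kontorovich \cite{BK} proved that it is nonempty for almost all $q$. We are concerned with its size when $q$ is an individual prime.

\begin{mydef}
Let $\delta_M$ be the Hausdorff dimension of the set of irrationals in $(0,1)$ whose partial quotients are at most $M$.
\end{mydef}
Hensley \cite{H92} showed that
\begin{equation}\label{dim}
\delta_M=1-\frac{6}{\pi^2M}+O\Bigl(\frac{\log M}{M^2}\Bigr).
\end{equation}
The average size of $Z_M(q)$ has order $q^{2\delta_M-1}$. The same order is expected for each large prime $q$, and indeed an asymptotic formula is conjectured; see \cite{K13}, \cite{C16} and \cite{MMS1}. When $M$ grows with the denominator, the basic result on average is the following.

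\begin{mythm}[Hensley \cite{H91}]
Fix $t>0$. Among the reduced fractions in $(0,1)$ with denominator at most $N$, the proportion with all partial quotients at most $t\log N$ tends to $\exp(-12/(\pi^2t))$.
\end{mythm}

Aistleitner, Borda and Hauke \cite{ABH} proved a matching tail bound for a single denominator and large $t$, and asked for an analogue of Theorem 1 with no averaging. Limit laws for a single denominator have now appeared in \cite{KL} and \cite{Ded}, and the latter includes a Poisson law for the large partial quotients. That law concerns $M\asymp\log q$, where $Z_M(q)$ has positive density. For smaller $M$ the set is sparse, and what is known consists of upper and lower bounds.

\begin{mythm}[Moshchevitin--Murphy--Shkredov \cite{MMS1}]
For $\epsilon>0$, $M\geq M_0(\epsilon)$ and $q$ prime, $|Z_M(q)|\ll_Mq^{2\delta_M-1+\epsilon(1-\delta_M)}$.
\end{mythm}

The same authors showed in \cite{MMS2} that $Z_M(q)$ is nonempty for some $M\ll\log q/\log\log q$. A recent preprint gives the following lower bounds, and Zhang \cite{Z} builds on it to treat Zaremba's conjecture for all denominators.

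\begin{mythm}[Shkredov \cite{S}]
There is a constant $C$ such that, for large primes $q$, we have $|Z_{M+2}(q)|\geq q^{2\delta_M-1-o(1)}$ if $M\geq C\sqrt{\log q}$, and $|Z_{100M}(q)|\geq q^{2\delta_M-1-o(1)}$ if $M\geq C$.
\end{mythm}

These bounds do not determine $|Z_M(q)|$ asymptotically, and we make no use of them. Our result is the following.

\begin{mythm}\label{main}
Let $q$ be a large prime and $M$ an integer with
\[
(\log q)^{1/2}(\log\log q)^{3/2}\leq M\leq(\log q)^2 .
\]
Put $\mathfrak e=M^{-2}\log q\log\log q+M^{-1}(\log\log q)^2$, so that $\mathfrak e\ll(\log\log q)^{-2}$. Then
\[
|Z_M(q)|=q^{2\delta_M-1}(1+O(\mathfrak e))=q\exp\Bigl(-\frac{12\log q}{\pi^2M}\Bigr)(1+O(\mathfrak e)).
\]
The number of primitive roots modulo $q$ in $Z_M(q)$ is
\[
\varphi(q-1)\,q^{2\delta_M-2}\,(1+O(\mathfrak e\log\log q)).
\]
\end{mythm}

\begin{myrmk}
For $M>(\log q)^2$ both formulas hold with relative error $o(1)$ for a trivial reason: only $O(q\log q/M)$ numerators are excluded. Thus Hensley's law holds for every prime, in ratio, down to densities $\exp(-(\log q)^{1/2-o(1)})$. We do not reach fixed $M$, and we do not treat composite $q$.

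In particular, every large prime has a primitive root $g$ for which the partial quotients of $g/q$ are at most $(\log q)^{1/2+o(1)}$. Primitive roots matter here because they are the multipliers that give a linear congruential generator of full period. The earlier bounds that we know of for multiplicatively restricted numerators and every prime are at the scale $\log q$; see \cite{La}, \cite{MU} and \cite{Ch}.
\end{myrmk}

\subsection*{Notation}
The prime $q$ is always sufficiently large, and $L=\log q$, $\LL=\log\log q$. All implied constants are absolute. We write $\bar a$ for the inverse of $a$ modulo $q$, and $\|\alpha\|$ for the distance from a real number $\alpha$ to the nearest integer. For a set $S$, the symbol $|S|$ means cardinality or Lebesgue measure according to context, and $1_S$ is its indicator function.

\section{Background}
\subsection*{Continued Fractions}
Let $b_\nu/x_\nu$ be the convergents of $\alpha=[0;a_1,a_2,\dots]$. Then $x_{\nu+2}\geq2x_\nu$ and
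\begin{equation}\label{cf}
\frac1{a_{\nu+1}+2}\leq x_\nu|x_\nu\alpha-b_\nu|\leq\frac1{a_{\nu+1}}.
\end{equation}
By Legendre's theorem, a reduced fraction $b/x$ with $x|x\alpha-b|<1/2$ is a convergent. Prescribing $a_1,\dots,a_\nu$ confines $\alpha$ to an interval, called a cylinder, whose endpoints are Farey neighbors with denominators $x_\nu$ and $x_\nu+x_{\nu-1}$. For every such cylinder $J$ and every $A\geq1$,
\begin{equation}\label{tail}
|\{\alpha\in J:a_{\nu+1}>A\}|\leq2|J|/A.
\end{equation}

\subsection*{Expansion}
We use the Bourgain--Gamburd theorem in the following standard form. It is obtained by iterating their $\ell^2$-flattening proposition and applying Frobenius's lower bound for the dimension of a nontrivial representation.

\begin{myprop}[Bourgain--Gamburd \cite{BG}]\label{BG}
For each $\gamma>0$ there is $\gamma'>0$ such that the following holds for large primes $q$. Let $\nu$ be a symmetric probability measure on $SL_2(\F_q)$ that gives mass at most $q^{-\gamma}$ to each coset of each proper subgroup. Then $\|\Pi(\nu)\|\leq q^{-\gamma'}$ for every unitary representation $\Pi$ without nonzero invariant vectors.
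\end{myprop}

\subsection*{The Spectral Gap}
Let $\mathcal X$ be the space of unimodular lattices in $\R^2$, and let $\mathcal Y_Q=SL_2(\R)/\Gamma(Q)$, where $\Gamma(Q)$ is the principal congruence subgroup. Each carries its invariant probability measure. By Siegel's formula, the lattices having a nonzero vector in a given plane region have measure at most the area of that region. For squarefree $n$, the Hecke operator $T_n=\prod_{p|n}T_p$ averages a function on $\mathcal X$ over the rescaled sublattices of index $n$. Put
\[
u(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
v(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
d(\tau)=\begin{pmatrix}e^\tau&0\\0&e^{-\tau}\end{pmatrix}.
\]

\begin{myprop}\label{spec}
\textup{(a)} On the functions of mean zero in $L^2(\mathcal X)$,
\[
\|T_p\|\leq\frac{p^{3/4}+p^{1/4}}{p+1}\leq0.96 .
\]
\textup{(b)} Let $\rho$ be a smooth real function of mean $1$ on $\mathcal Y_Q$. If $\rho$ and its derivative along $SO(2)$ are bounded by $S$, then, uniformly in $Q$,
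\[
\langle v(s)\rho,\rho\rangle=1+O\bigl(S^2(1+|s|)^{-1/4}\bigr).
\]
\end{myprop}
Part (a) is the Gelbart--Jacquet bound; see \cite{COU}. Part (b) follows from Selberg's $3/16$ theorem \cite{Se} and the estimates for matrix coefficients in \cite{CHH}.

\section{Counting Preliminaries}
From now on $M$ is an integer with $L^{1/2}\LL^{3/2}\leq M\leq2L^2$. For $X\geq1$ set
\[
G(X)=\{\alpha\in\R/\Z:\ x\|x\alpha\|>1/M\text{ for all integers }1\leq x<X\},
\]
and let $Z_M^*=\{a\in\F_q^\times:a/q\in G(q)\}$. Legendre's theorem and \eqref{cf} give
\begin{equation}\label{sand}
Z_M^*\subset Z_M(q)\subset Z_{M+3}^*,
\end{equation}
so it will suffice to count $Z_M^*$. Note that $a\notin Z_M^*$ exactly when
\begin{equation}\label{hyp}
y\equiv ax\pmod q,\qquad x\geq1,\qquad0<x|y|\leq q/M
\end{equation}
has an integer solution.

We fix the following parameters. Let
\[
h=L/M+\LL,\qquad\omega=\lceil8000h\rceil,\qquad\eta=e^{-\omega/400}\leq e^{-20h}.
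\]
Let $Q$ be the product of the first $\omega$ primes, and let $R$ be the set of its divisors. Put
\[
j=1+\Bigl\lceil\frac{23\log Q}{\log(1/\eta)}\Bigr\rceil,\qquad E=\eta^{-j}\geq Q^{23}/\eta,\qquad K=\Bigl\lceil\frac{4\LL}{\log\LL}\Bigr\rceil .
\]
Since $\log Q\ll\omega\log\omega$, we have $j\ll\LL$ and $\log E\ll h\LL$. Finally let
\[
w=C_0h\LL,\qquad\sigma=w/M=C_0\mathfrak e,
\]
where $C_0$ is a large absolute constant. By choosing $C_0$ we can make $e^w$ exceed any fixed power of $E$, and we shall use this a bounded number of times. The lower bound on $M$ ensures that
\begin{equation}\label{small}
\sigma\ll\LL^{-2},\qquad\sigma jK=o(1).
\end{equation}

Let $X_i=e^{iw}$, $G_i=G(X_i)$ and $P_i=|G_i|$, so that $P_0=1$. Let $m$ be the largest integer with $X_m^2\leq qe^{-2w}$. Then $K<m\leq L$. We abbreviate $P=P_m$.

\subsection*{Separating the two ends}
As in \cite{MMS2}, we control the beginning of the expansion through $a$ and its end through $\bar a$. Define
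\[
\cF=\{a\in\F_q^\times:\ a/q\in G_m,\ \bar a/q\in G_m\}.
\]
These are the $a$ for which \eqref{hyp} has no solution with $x<X_m$ or $|y|<X_m$. Hence $Z_M^*\subset\cF$, and
\[
|Z_M^*|=|\cF|-\cE,\qquad\cE=|\cF\setminus Z_M^*|.
\]
The next lemma says that the two ends are independent. It is a variant of the estimates in \cite{MMS1} and \cite{MMS2}, and the proof follows \cite{BG}. We include it because we need the parameter $D$ and the character.

\begin{mylem}\label{inv}
There is an absolute $\kappa>0$ with the following property. Let $D$ be an integer with $1\leq D\leq N\leq q^{1/200}$, and let $\chi$ be a Dirichlet character modulo $q$. Suppose that each of $f,g:\R/\Z\to[-1,1]$ is locally constant outside a set of at most $q/N$ points. Then
\[
\frac1{q-1}\sum_{a\in\F_q^\times}\chi(a)f\Bigl(\frac aq\Bigr)g\Bigl(\frac{\overline{Da}}q\Bigr)=1_{\{\chi\text{ principal}\}}\int f\int g+O(N^{-\kappa}).
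\]
\end{mylem}
\begin{proof}
We may assume that $N$ is large. Let $\Pi$ be the representation of $SL_2(\F_q)$ on functions on $\F_q^2\setminus\{0\}$, with normalized counting measure. Its invariant vectors are the constants. Put
\[
\Phi_1(x,y)=\chi(x)f(y\bar x/q),\qquad\Phi_2(x,y)=\chi(y)g(x\overline{Dy}/q),
\]
with value $0$ when $x=0$ or $y=0$ respectively. The left side of the lemma is $\langle\Phi_2,\Phi_1\rangle+O(1/q)$. The product of the means of $\Phi_1$ and $\Phi_2$ is the stated main term, up to $O(1/N)$.

Let $J=\lfloor\sqrt N\rfloor$ and $1\leq n\leq J$. The matrices $u(-2n)$ and $v(2Dn)$ shift the arguments of $f$ and $g$, respectively, by $\pm2n/q$. They therefore move $\Phi_1$ and $\Phi_2$, respectively, by $O(N^{-1/4})$ in norm. If $\mu$ is the uniform measure on the matrices $u(2n)v(2Dn)$, it follows that
\[
\langle\Phi_2,\Phi_1\rangle=\langle\Pi(\mu)\Phi_2,\Phi_1\rangle+O(N^{-1/4}).
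\]
It remains to bound $\Pi(\mu)$ on functions of mean zero.

Over $\Z$, the matrices $u(2)$ and $v(2D)$ are free generators of a free group, and hence so are the $J$ matrices $u(2n)v(2Dn)$. The latter have norm at most $N^3$. Put $\ell=\lfloor L/(200\log N)\rfloor$, so that words of length at most $64\ell$ in them have entries of size less than $q/2$. Let $\nu=(\check\mu*\mu)^{*\ell}$, where $\check\mu(x)=\mu(x^{-1})$. By Kesten's bound \cite{Ke}, every atom of $\nu*\nu$ is at most $(4/J)^{2\ell}$.

Let $H$ be a proper subgroup of $SL_2(\F_q)$, and let $\Omega$ be the set of words of length at most $4\ell$ that reduce into $H$. We claim that $|\Omega|\ll\ell^2$. By Dickson's classification, either $|H|\leq120$, and the claim is clear, or $H$ is metabelian. In the second case, any two commutators of elements of $\Omega$ commute modulo $q$, and so commute over $\Z$. They then lie in one cyclic group and take $O(\ell)$ values. For fixed $x\neq1$ in $\Omega$, each fiber of $y\mapsto[x,y]$ lies in a coset of the cyclic centralizer of $x$, and so contains $O(\ell)$ elements of $\Omega$. This proves the claim.

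For every coset $xH$ we now have $\nu(xH)^2\leq(\nu*\nu)(H)\ll\ell^2(4/J)^{2\ell}$. Proposition \ref{BG} therefore applies with an absolute $\gamma$. On functions of mean zero it gives $\|\Pi(\mu)\|\leq q^{-\gamma'/(2\ell)}\leq N^{-100\gamma'}$.
\end{proof}

We shall take $N=e^w$ and $D\in\{1,Q\}$, and we choose $C_0$ so that $e^{-\kappa w}\leq E^{-4}$.

\subsection*{Setting up the average over dilates}
The part of the expansion that $\cF$ ignores contains a large partial quotient for $O(\sigma q)$ values of $a$. This bound is far too weak, since $\cF$ has density only about $P^2$. We must show that $\cF$ is not concentrated on these values.

To do so, we average over the dilates $ra$ with $r\in R$. Invariance under multiplication is a familiar tool for equidistribution; see for instance \cite{ELS}. Here we combine it with a count of possibilities. The set of $r$ for which $ra$ is bad at a given place in the middle is one of only $Q^{O(1)}$ subsets of $R$. On the other hand, the set of $r$ with $ra\in\cF$ is very unlikely to favor any subset fixed in advance.

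For $i\geq1$, let $\xi_i(\alpha)$ be $1$ if some reduced fraction $b/x$ satisfies
\[
X_{i-1}\leq x<X_i,\qquad x|x\alpha-b|\leq1/M,
\]
and $0$ otherwise. Then $1_{G_i}=\prod_{s\leq i}(1-\xi_s)$. We write
\[
\xi_{i,k}=\xi_i\xi_{i-1}\cdots\xi_{i-k+1},\qquad\lambda_k=\int_0^1\xi_{k+1,k}(\alpha)\,d\alpha .
\]
Call a function of $\alpha$ \emph{$t$-determined} if it depends only on the values $\xi_s(r\alpha)$ with $s\leq t$ and $r\in R$. Such a function is locally constant outside a fixed set of at most $2Q^2X_t^2$ points. Since $2Q^2X_m^2\leq qe^{-w}$, Lemma \ref{inv} applies to $m$-determined functions.

\section{Main Term Analysis}
We first record a bound for runs of large partial quotients.

\begin{mylem}\label{runs}
There is an absolute constant $C_1$ such that $\lambda_k\leq(C_1\sigma)^k$ for all $k\geq1$. In particular $\lambda_K\leq L^{-4}$.
\end{mylem}
\begin{proof}
Let $\alpha$ be irrational. If $\xi_i(\alpha)=1$, then some $x_\nu\in[X_{i-1},X_i)$ has $a_{\nu+1}\geq M-2$. This last event is decided by the expansion up to the first denominator that reaches $X_i$. At most $O(w)$ denominators lie in $[X_{i-1},X_i)$. So by \eqref{tail}, the event has probability $O(w/M)$ given the expansion up to the first denominator that reaches $X_{i-1}$. Multiplying these bounds gives the first claim. The second follows because $C_1\sigma\leq1/\LL$.
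\end{proof}

\begin{mythm}\label{mt}
For $0\leq i\leq m$ we have
\begin{equation}\label{Pi}
P_i=\exp\Bigl(-\frac{12\,iw}{\pi^2M}+O(\sigma)\Bigr),
\end{equation}
and in particular $P\geq e^{-h}$. Moreover $|\cF|=qP^2(1+O(\sigma))$, and $\cF$ contains $\varphi(q-1)P^2+O(\sigma qP^2)$ primitive roots.
\end{mythm}
\begin{proof}
For $A\in\{M-3,M\}$, let $G'_A(X)$ be the set of irrationals in $(0,1)$ such that $a_{\nu+1}\leq A$ whenever $x_\nu<X$, and let $P'(X)$ be its measure. By \eqref{cf} and Legendre's theorem,
\[
G'_{M-3}(X)\subset G(X)\subset G'_M(X)
\]
up to null sets. So we estimate $P'$.

Let $X>1$ and $Y=A^4X$. The set $G'_A(X)$ is a disjoint union of cylinders $J$ with $x_{\nu-1}<X\leq x_\nu$. By \eqref{tail},
\begin{equation}\label{lag}
P'(Y)=P'(X)\bigl(1+O(A^{-1}\log A)\bigr).
\end{equation}
The endpoints of such a cylinder have denominators $x',x''\in[X,(A+2)X]$, and $|J|=1/(x'x'')$. The reduced fractions inside $J$ correspond to the coprime pairs $n',n''\geq1$, the denominator being $n'x'+n''x''$. For $Y\leq T\leq eY$, the number of them with denominator less than $T$ is thus
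\[
\frac3{\pi^2}T^2|J|+O(A^4\log A)=\frac3{\pi^2}T^2|J|\,(1+O(1/A)).
\]
By partial summation, the sum of $x^{-2}$ over the reduced fractions $b/x\in J$ with $Y\leq x<eY$ is $(6/\pi^2)|J|(1+O(1/A))$.

For each such fraction, consider the $\alpha$ that have $b/x$ as a convergent followed by a partial quotient greater than $A$. By \eqref{cf} and Legendre's theorem, they form a subset of $J$ of measure $2(1+O(1/A))/(Ax^2)$. These subsets are disjoint, because the next denominator exceeds $eY$. Their union therefore has measure $12|J|(1+O(1/A))/(\pi^2A)$. Two applications of \eqref{tail} show that the part of this union outside $G'_A(Y)$ has measure $O(|J|A^{-2}\log A)$. Summing over $J$ and using \eqref{lag}, we obtain
\[
\frac{P'(eY)}{P'(Y)}=1-\frac{12}{\pi^2A}+O\Bigl(\frac{\log A}{A^2}\Bigr)\qquad(Y>A^4).
\]
For $Y\leq eA^4$, \eqref{tail} gives $P'(Y)=1+O(A^{-1}\log A)$. Hence for $1\leq Y\leq q$,
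\[
\log P'(Y)=-\frac{12\log Y}{\pi^2M}+O\Bigl(\frac{\log M}M+\frac{L\log M}{M^2}\Bigr).
\]
The error is $O(\sigma)$, which proves \eqref{Pi}. Since $mw\leq L/2$, we also get $P\geq e^{-h}$.

For $n\mid q-1$, let $\cF_n$ be the set of $n$th powers in $\cF$. Averaging Lemma \ref{inv} over the characters of order dividing $n$ gives
\begin{equation}\label{Fn}
|\cF_n|=\frac{(q-1)P^2}n+O(qe^{-\kappa w}).
\end{equation}
The case $n=1$ is the formula for $|\cF|$. To count primitive roots, apply inclusion-exclusion over the primes dividing $q-1$, truncated at $\ell=\lfloor\LL\rfloor$ prime factors. There are at most $2L$ such primes, and their reciprocals sum to $O(\log\LL)$. By \eqref{Fn} and the Bonferroni inequalities, the count is
\[
\varphi(q-1)P^2+O\Bigl(qP^2\,\frac{O(\log\LL)^\ell}{\ell!}+qe^{O(\LL^2)-\kappa w}\Bigr).
\]
As $w=C_0h\LL$ and $h\geq\LL$, the error is $O(qP^2L^{-3})$ once $C_0$ is large. This is $O(\sigma qP^2)$.
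\end{proof}

\section{Estimating $\cE$}
This section proves the following bound.

\begin{mythm}\label{err}
We have $\cE\ll\sigma qP^2$.
\end{mythm}

Given weights $c=(c_r)\in[0,1]^R$, define for $0\leq i\leq m$
\[
S_i(\alpha;c)=\frac1{|R|}\sum_{r\in R}c_r1_{G_i}(r\alpha),
\]
and for $1\leq k\leq K$ and $k<i\leq m$
\[
\Delta_{i,k}(\alpha;c)=\frac1{|R|}\sum_{r\in R}c_r1_{G_{i-k-1}}(r\alpha)\bigl(\xi_{i,k}(r\alpha)-\lambda_k\bigr).
\]
Then $|\Delta_{i,k}|\leq1$. The function $\xi_{i-k}$ does not occur in $\Delta_{i,k}$, and this unused range of denominators gives the dilates time to mix.

\subsection*{Dispersion over the dilates}
\begin{myprop}\label{disp}
Let $t=i-k-1$, and let $W:\R/\Z\to[0,1]$ be $t$-determined. Then, uniformly in $c$,
\[
\int_0^1W|\Delta_{i,k}|\ll\eta^4\int_0^1W+E^{-4}.
\]
\end{myprop}
\begin{proof}
For $\Lambda\in\mathcal X$, let $\phi(\Lambda)$ be $1$ if $\Lambda$ has a primitive vector in each of the regions
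\[
\{(x,y):X_{s-1}\leq x<X_s,\ x|y|\leq1/M\},\qquad t+2\leq s\leq i,
\]
and $0$ otherwise. Its mean $\tilde\lambda_k$ does not depend on $t$, by invariance under the diagonal group. It suffices to prove the proposition with $\tilde\lambda_k$ in place of $\lambda_k$. Indeed, the case $t=0$, $W=1$, $c_r=1$ then gives $|\lambda_k-\tilde\lambda_k|\ll\eta^4$.

Divide $[0,1]$ into intervals of length $\varepsilon=1/\lceil X_t^2E^5\rceil$. Apart from intervals of total length at most $2Q^2X_t^2\varepsilon\leq E^{-4}$, every $t$-determined function is constant on the interior of each. Let $I$ be one of the remaining intervals, with midpoint $\alpha_0$, and put $c'_r=c_r1_{G_t}(r\alpha_0)$. We must show that $|\Delta_{i,k}|$ has average $O(\eta^4)$ on $I$. We may assume that some $c'_r$ is nonzero.

For $g\in SL_2(\R)$ put
\[
\Lambda_r(g)=\begin{pmatrix}1/r&0\\0&1\end{pmatrix}g\,(r\Z\times\Z)\in\mathcal X,\qquad
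H(g)=\frac1{|R|}\sum_{r\in R}c'_r\bigl(\phi(\Lambda_r(g))-\tilde\lambda_k\bigr).
\]
These are functions on $\mathcal Y_Q$. Since $\Lambda_r(u(\alpha))=\{(x,rx\alpha-b):x,b\in\Z\}$, we have $\Delta_{i,k}(\alpha)=H(u(\alpha))$ inside $I$.

\emph{Step 1: the variance of $H$.} Let $r,r'\in R$ and $n=rr'/(r,r')^2$. Multiplying $r'\Z\times\Z$ by $r/(r,r')$ gives a sublattice of $r\Z\times\Z$ of squarefree index $n$. The group $SL_2(\R)$ acts transitively on the pairs consisting of a unimodular lattice and a sublattice of index $n$. So the covariance of $\phi\circ\Lambda_r$ and $\phi\circ\Lambda_{r'}$ on $\mathcal Y_Q$ equals $\langle T_n\phi_1,\phi_2\rangle$, where $\phi_1,\phi_2$ are diagonal translates of $\phi-\tilde\lambda_k$. By Proposition \ref{spec}(a), it has size at most $\prod_{p|n}0.96$. Averaging over $r$ and $r'$ gives
\begin{equation}\label{var}
\|H\|_2^2\leq0.98^{\omega}\leq\eta^8 .
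\end{equation}

\emph{Step 2: a majorant.} Let $\vartheta=\eta^8$, and suppose that
\begin{equation}\label{box}
g_1=\begin{pmatrix}e^\tau&\zeta\\0&e^{-\tau}\end{pmatrix},\qquad|\tau|\leq\vartheta,\quad|\zeta|\leq\vartheta X_{t+1}^2 .
\end{equation}
The lattice $\Lambda_r(g_1g)$ is the image of $\Lambda_r(g)$ under the same matrix with $\zeta/r$ in place of $\zeta$. On the regions defining $\phi$, this matrix and its inverse multiply each coordinate by $1+O(\vartheta)$. Hence $\phi(\Lambda_r(g_1g))=\phi(\Lambda_r(g))$ unless $\Lambda_r(g_1g)$ meets the following set $\mathcal N$. It consists of the points with $X_{t+1}/2\leq x\leq2X_i$ and $x|y|\leq2/M$ at which either $Mx|y|$ or one of the ratios $x/X_s$ is $1+O(\vartheta)$. Its area is $O(\vartheta Kw/M)=O(\vartheta)$. Put
\[
\Psi(g)=|H(g)|+\frac1{|R|}\bigl|\{r\in R:\Lambda_r(g)\cap\mathcal N\neq\emptyset\}\bigr| .
\]
Then $|H(g)|\leq\Psi(g_1g)$ for all $g$ and all $g_1$ as in \eqref{box}. By \eqref{var} and Siegel's formula, $\|\Psi\|_2\ll\eta^4$.

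\emph{Step 3: thickening $I$.} We use Margulis's thickening argument. Let $d_0=d(\frac12\log\varepsilon)$ and $g_0=d_0u(\alpha_0)$, so that
\[
u(\alpha_0+\varepsilon z)=d_0^{-1}u(z)g_0 .
\]
The vectors of $g_0\Z^2$ are $(\varepsilon^{1/2}x,\varepsilon^{-1/2}(x\alpha_0-b))$. We claim that the nonzero ones have length at least $E^{-3}$. This is clear if $x=0$ or $|x|\geq X_t$. Otherwise we use that $r\alpha_0\in G_t$ for some $r\in R$. This gives $|x|\,\|x\alpha_0\|\geq1/(QM)\geq E^{-2}$, and the claim follows.

Choose a smooth probability density $\psi$ on $SL_2(\R)$, supported on
\[
\{v(s')d(\tau)u(z):|s'|\leq1,\ |\tau|\leq\vartheta,\ |z|\leq1\},
\]
whose marginal density in $z$ is $\gg1$ on $[-\frac12,\frac12]$. We can arrange that $\psi$ and its first derivatives are $O(\vartheta^{-2})$. Let $\rho_0$ be the density on $\mathcal Y_Q$ of the image of $\psi(g)\,dg$ under $g\mapsto gg_0$. By the claim, this map is at most $E^{O(1)}$-to-one on the support of $\psi$. Also $\Gamma(Q)$ has index at most $Q^3$. So $\rho_0$ and its first derivatives are bounded by $E^{O(1)}$.

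Let $T=\vartheta\varepsilon X_{t+1}^2/4\gg e^{2w}E^{-13}$, and put $\rho=T^{-1}\int_0^Tv(s)\rho_0\,ds$. For $C_0$ large, Proposition \ref{spec}(b) gives
\[
\|\rho\|_2^2\leq1+E^{O(1)}T^{-1/4}\ll1 .
\]
For $0\leq s\leq T$, $|s'|\leq1$ and $|\tau|\leq\vartheta$, the matrix $d_0^{-1}v(s+s')d(\tau)d_0$ satisfies \eqref{box}. By Step 2 and the Cauchy--Schwarz inequality,
\[
\frac1\varepsilon\int_I|H(u(\alpha))|\,d\alpha\ll\frac1T\int_0^T\!\!\int\psi(g)\Psi\bigl(d_0^{-1}v(s)gg_0\bigr)\,dg\,ds\leq\|\Psi\|_2\|\rho\|_2\ll\eta^4 .\qedhere
\]
\end{proof}

\subsection*{Large deviations}
The saving $\eta^4$ is much smaller than the power of $Q$ that we need. We therefore allow $\Delta_{i,k}$ to be large at a few scales. Call $(\alpha,c)$ \emph{exceptional} if there are indices $K<i_1<\dots<i_j\leq m$ with $i_{l+1}-i_l>K$, and $1\leq k_1,\dots,k_j\leq K$, such that
\[
|\Delta_{i_l,k_l}(\alpha;c)|>\eta\qquad(1\leq l\leq j).
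\]

\begin{mylem}\label{stab}
If $(\alpha,c)$ is not exceptional, then $S_m(\alpha;c)\leq P\,(2S_0(\alpha;c)+e^{-15h})$.
\end{mylem}
\begin{proof}
Call $i\in\{1,\dots,m\}$ regular if $i>K$ and $|\Delta_{i,k}|\leq\eta$ for all $k\leq K$. The number $n$ of irregular indices is at most $j(K+1)$, so $\sigma n=o(1)$ by \eqref{small}.

We use the usual inclusion-exclusion over runs. For $i>K$, repeated substitution of $1_{G_s}=1_{G_{s-1}}(1-\xi_s)$ gives
\[
1_{G_i}=1_{G_{i-1}}+\sum_{k=1}^K(-1)^k1_{G_{i-k-1}}\xi_{i,k}+(-1)^{K+1}1_{G_{i-K-1}}\xi_{i,K+1}.
\]
Since $\xi_{i,K+1}\leq\xi_{i,K}$, it follows that for regular $i$,
\begin{equation}\label{rec}
S_i=S_{i-1}+\sum_{k=1}^K(-1)^k\lambda_kS_{i-k-1}+O(\lambda_KS_{i-K-1}+K\eta).
\end{equation}
We may also integrate the identity over $[0,1]$. Proposition \ref{disp}, with $W=1$ and all weights $1$, then shows that the sequence $P_i$ satisfies \eqref{rec} for every $i>K$.

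Put $Y_i=S_i/P_i$, $y_i=Y_i-Y_{i-1}$ and $Y^*=\max_iY_i\leq e^h$. Subtract from \eqref{rec} the recursion for $P_i$, multiplied by $Y_{i-1}$. For regular $i$ this gives
\[
P_iy_i=\sum_{k=1}^K(-1)^k\lambda_kP_{i-k-1}(Y_{i-k-1}-Y_{i-1})+O(\lambda_KP_{i-K-1}Y^*+K\eta e^h).
\]
By \eqref{Pi} and \eqref{small}, $P_{i-K-1}\ll P_i$. Lemma \ref{runs} now yields
\[
|y_i|\ll\sum_{k=1}^K(C_1\sigma)^k\bigl(|y_{i-1}|+\dots+|y_{i-k}|\bigr)+L^{-4}Y^*+K\eta e^{2h}.
\]
Let $V$ be the sum of $|y_i|$ over the regular $i$. The irregular indices have $|y_i|\leq Y^*$, and $mK\leq e^{2h}$. Summing the last display, we get
\[
V\ll\sigma(V+nY^*)+L^{-3}Y^*+e^{-16h},
\]
and so $V\leq o(1)Y^*+O(e^{-16h})$.

At an irregular index we only need an upper bound for $y_i$. Since $S_i\leq S_{i-1}$, \eqref{Pi} gives $y_i\leq Y_{i-1}(P_{i-1}/P_i-1)\leq O(\sigma)Y^*$. Therefore
\[
Y^*\leq Y_0+V+O(\sigma n)Y^*\leq Y_0+o(1)Y^*+O(e^{-16h}).
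\]
As $Y_0=S_0$, the lemma follows.
\end{proof}

We now pass to the modulus $q$. This is possible because being exceptional is detected by a product of only $2j$ sums over $R$.

\begin{myprop}\label{ld}
Fix $B\subset R$. For all but $(q-1)/E$ values of $a\in\F_q^\times$,
\[
\frac{|\{r\in B:ra\in\cF\}|}{|R|}\leq4P^2\frac{|B|}{|R|}+3e^{-15h}.
\]
\end{myprop}
\begin{proof}
Define weights $c$ and $c^\alpha$ by
\[
c_r=1_B(r),\qquad c^\alpha_{Q/r}=1_B(r)1_{G_m}(r\alpha).
\]
Put $\alpha=a/q$ and $\beta=\overline{Qa}/q$. Then $ra\in\cF$ if and only if $r\alpha\in G_m$ and $(Q/r)\beta\in G_m$. So the left side of the proposition is $S_m(\beta;c^\alpha)$, while
\[
S_0(\beta;c^\alpha)=S_m(\alpha;c),\qquad S_0(\alpha;c)=|B|/|R|.
\]
Two applications of Lemma \ref{stab} give the inequality, unless $(\alpha,c)$ or $(\beta,c^\alpha)$ is exceptional. We bound the proportion of $a$ for which this happens.

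Fix one of the at most $(mK)^j\leq L^{2j}$ admissible choices of the indices $i_l,k_l$. For arbitrary weights $c'$ write
\[
\Theta(\beta;c')=\prod_{l=1}^j\Delta_{i_l,k_l}(\beta;c')^2 .
\]
The product of the first $l$ factors is $i_l$-determined, and $i_l\leq i_{l+1}-k_{l+1}-1$. Using $\Delta^2\leq|\Delta|$, we may apply Proposition \ref{disp} to each factor in turn, starting from the last. Since $\eta^{4j}=E^{-4}$, this gives
\begin{equation}\label{theta}
\int_0^1\Theta(\beta;c')\,d\beta\leq C_2^jE^{-4}
\end{equation}
for an absolute $C_2\geq1$, uniformly in $c'$.

Expanding the sums over $R$ expresses $\Theta(\beta;c^\alpha)$ as an average of products $f(\alpha)g(\beta)$, where $f$ and $g$ are $m$-determined and bounded by $1$. Apply Lemma \ref{inv} to each product, with $D=Q$ and $\chi$ principal. By \eqref{theta},
\[
\frac1{q-1}\sum_a\Theta\bigl(\overline{Qa}/q;c^{a/q}\bigr)=\int_0^1\!\!\int_0^1\Theta(\beta;c^\alpha)\,d\beta\,d\alpha+O(E^{-4})\ll C_2^jE^{-4}.
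\]
The same bound holds for the average of $\Theta(a/q;c)$, on taking $g=1$. An exceptional pair has $\Theta>\eta^{2j}=E^{-2}$ for some choice of indices. The proportion in question is therefore
\[
\ll(C_2L^2)^jE^{-2}=(C_2L^2\eta)^jE^{-1}=o(1/E).\qedhere
\]
\end{proof}

\subsection*{Bounding the middle}
For $1\leq U<q$, let $V=2q/(MU)$ and
\[
\cB_U=\{a\in\F_q^\times:\ y\equiv ax\ (\mathrm{mod}\ q)\text{ for some integers }1\leq x\leq U,\ |y|\leq V\}.
\]
Here $y\neq0$, and $(x,y)$ determines $a$, so $|\cB_U|\leq4q/M$. Define the \emph{pattern} of $a$ to be
\[
B(a)=\{r\in R:ra\in\cB_U\}.
\]

\begin{mylem}\label{pat}
For fixed $U$, at most $Q^{23}$ subsets of $R$ occur as patterns.
\end{mylem}
\begin{proof}
Let $\Lambda=\{(x,y)\in\Z^2:y\equiv ax\pmod q\}$. Then $r\in B(a)$ if and only if $\Lambda$ has a point with
\begin{equation}\label{wit}
r\mid x,\qquad0<x\leq rU,\qquad|y|\leq V .
\end{equation}
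Give the plane the norm $((x/U)^2+(y/V)^2)^{1/2}$. Let $e_1=(x_1,y_1)$, $e_2=(x_2,y_2)$ be a reduced basis of $\Lambda$, with $e_1$ shortest. If $e_1$ has norm at most $1/Q$, then $x_1\neq0$ because $V<q$. One of $\pm re_1$ then satisfies \eqref{wit} for every $r$, so $B(a)=R$.

Otherwise, a point satisfying \eqref{wit} has norm at most $2Q$, and so equals $n_1e_1+n_2e_2$ with $n_1,n_2=O(Q^2)$. The pattern is then determined by $x_1,x_2$ modulo $Q$, together with the signs of the $O(Q^5)$ affine functions
\[
n_1x_1+n_2x_2,\qquad n_1x_1+n_2x_2-rU,\qquad n_1y_1+n_2y_2\pm V
\]
of $(x_1,x_2,y_1,y_2)\in\R^4$. A family of $n$ affine functions on $\R^4$ has $O(n^4)$ sign patterns. So there are $O(Q^{22})$ possibilities in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{err}]
Multiplication by any $r\in R$ permutes $\F_q^\times$. Hence
\[
|\cF\cap\cB_U|=\sum_{a\in\F_q^\times}\frac{|\{r\in B(a):ra\in\cF\}|}{|R|},\qquad
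|\cB_U|=\sum_{a\in\F_q^\times}\frac{|B(a)|}{|R|}.
\]
Apply Proposition \ref{ld} to each of the sets counted in Lemma \ref{pat}. After discarding at most $qQ^{23}/E\leq\eta q$ values of $a$, its inequality holds for all of these sets, and in particular for $B=B(a)$. Therefore
\[
|\cF\cap\cB_U|\leq4P^2|\cB_U|+3qe^{-15h}+\eta q\ll\frac{qP^2}M,
\]
where we used $P\geq e^{-h}$ and $M\leq2e^{2h}$.

If $a\in\cF\setminus Z_M^*$, then \eqref{hyp} has a solution with $x,|y|\geq X_m$, and so $X_m\leq x\leq q/X_m$. Thus $a\in\cB_U$ for the power of two $U$ with $U/2<x\leq U$. Since $q/X_m^2\leq e^{4w}$, only $O(w)$ values of $U$ arise. Summing over them gives $\cE\ll wqP^2/M=\sigma qP^2$.
\end{proof}

\section{Conclusion}
We can now prove Theorem \ref{main}. Since $2mw=L+O(w)$, formulas \eqref{Pi} and \eqref{dim} give
\[
P^2=\exp\Bigl(-\frac{12L}{\pi^2M}\Bigr)(1+O(\mathfrak e))=q^{2\delta_M-2}(1+O(\mathfrak e)).
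\]
Replacing $M$ by $M+3$ changes this quantity only by a factor $1+O(\mathfrak e)$. By \eqref{sand}, it is therefore enough to count in $Z_M^*$.

\medskip
\noindent\textbf{All numerators:} Theorems \ref{mt} and \ref{err} give
\[
|Z_M^*|=|\cF|-\cE=qP^2(1+O(\mathfrak e)),
\]
which is the first assertion.

\medskip
\noindent\textbf{Primitive roots:} At most $\cE$ primitive roots are lost in passing from $\cF$ to $Z_M^*$. So $Z_M^*$ contains $\varphi(q-1)P^2+O(\mathfrak e\,qP^2)$ of them. As $q/\varphi(q-1)\ll\LL$, the second assertion follows. \qed

\begin{myrmk}
The argument stops at about $M=\sqrt{\log q}$ for a reason already noted in \cite{S}. Lemma \ref{inv} counts $\cF$ only when the uncontrolled middle has logarithmic length $\gg L/M$. Such a stretch is expected to contain $\gg L/M^2$ partial quotients larger than $M$. For $M$ well below $\sqrt{\log q}$, and in particular for fixed $M$, the set $\cF$ should no longer approximate $Z_M(q)$.
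\end{myrmk}

\end{document}
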